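\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\ep}{\epsilon}
\newcommand{\result}[2]{\medskip\noindent\textbf{Result #1.} \emph{#2}\medskip}
\begin{document}

\begin{center}
{\large\bf The Allowed Values of a Constant Jerk Parameter in $f(R,T)$ Gravity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Pradhan, Goswami and Beesham proposed a flat FLRW model in $f(R,T)=R+2\lambda T$ gravity which has constant jerk $j$, passes from deceleration to acceleration, and was reported to obey all the energy conditions. We show that the linear model cannot obey them all, and then find every $j$ for which some $f(R,T)$ can. The whole history is realised with $f_R>0$, positive gravitational coupling and the null energy condition if and only if $j^2-228j+300\ge0$. It is realised by dust, with $f_{RR}>0$ and a real subluminal sound speed, if and only if also $j>(43-5\sqrt{73})/2$. Apart from a remote branch $j>226$, this is the window $0.140\lesssim j\lesssim1.323$. Separable models cover exactly its part $j\le1$. The whole window is covered by theories in which dust does not source the scalar $f_R$ at any order, and we classify these theories. For the variational formulation with conserved dust the exact range is $0<j\le114-46\sqrt6$, and the Lagrangian is elementary.
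\end{abstract}

\section{Introduction}
Distant supernovae show that the cosmic expansion, after a long period of slowing down, is now speeding up \cite{Riess,Perl}. The $\Lambda$CDM model explains this by a cosmological constant. Its kinematic signature is that the jerk $j=\dddot a/(aH^3)$ equals one \cite{Visser}. Histories with another constant jerk are therefore a simple alternative \cite{Rap}, and departures from $j=1$ continue to be tested against data \cite{Wor}.

Acceleration may also come from a change in the law of gravity, as in $f(R)$ theory \cite{SF}. Harko et al.\ \cite{Harko} let the Lagrangian depend on the trace $T$ of the energy momentum tensor as well. Their perfect fluid equations are the ones most often used. A full variation of the fluid action gives different equations \cite{FC,BA}, and we treat both versions.

Pradhan, Goswami and Beesham \cite{PGB} combined constant jerk with $f=R+2\lambda T$. They obtained $j=0.95$ and $q_0=-0.57$ from Hubble data, and reported that the weak, strong and dominant energy conditions hold. A Bianchi~I version followed \cite{Bianchi}. Gon\c calves et al.\ \cite{GRL} reconstructed $f(R,T)$ for exponential and power law expansion. Alvarenga et al.\ \cite{Alv} found unacceptable density perturbations in separable models with conserved dust. Batic et al.\ \cite{BBD} studied the energy conditions for an $RT$ coupling in the variational formulation. In $f(R)$ gravity the case $j=1$ is studied in \cite{GC,Chak}.

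The closest general result known to us is that of Amendola et al.\ \cite{AGPT}. From the fixed points of $f(R)$ cosmology they found that the final equation of state cannot lie in $-7.6<w_{\rm eff}<-1.07$.

In this work we leave $f(R,T)$ arbitrary and ask which constant jerk histories it can produce, from the big bang to the end of the expansion. The answers involve three numbers:
\begin{equation}\label{1}
j_1=\frac{43-5\sqrt{73}}2\approx0.140,\qquad j_2=114-46\sqrt6\approx1.323,\qquad j_3=114+46\sqrt6\approx226.7 .
\end{equation}
The values $j_2,j_3$ are the edges of the gap of \cite{AGPT}, expressed as jerks. At $j_1$ the matter density of the scaling solution $P_5$ of \cite{AGPT} vanishes. We prove that these obstructions hold for all $f(R,T)$, with no assumption about fixed points. We also prove the converse, by constructing a theory for every remaining value of $j$.

Section 2 gives the field equations and the conditions imposed on a model, and Section 3 gives the expansion history. Section 4 examines the linear model. The equation for $f_R$ is solved in Section 5, and the allowed range of $j$ is found in Section 6. Section 7 treats separable models and models without scalar charge. Section 8 treats the variational formulation, and Section 9 lists the conclusions.

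\section{Field Equations and Conditions on the Model:}
We use the signature $(-,+,+,+)$ and $\kappa=8\pi G$. For $T_{ik}=(\rho+p)u_iu_k+pg_{ik}$, with $T=3p-\rho$, the equations of \cite{Harko} used in \cite{PGB} are
\begin{equation}\label{2}
f_RR_{ik}-\tfrac12fg_{ik}+(g_{ik}\Box-\nabla_i\nabla_k)f_R=\kappa T_{ik}+f_T(\rho+p)u_iu_k .
\end{equation}
In the spirit of the scalar-tensor representation \cite{Rosa,GRL}, put
\[
\phi=f_R,\qquad \psi=f_T,\qquad W=\phi R-f,\qquad \sigma=(\kappa+\psi)(\rho+p).
\]
Then Eq.~(\ref{2}) reads
\begin{equation}\label{3}
\phi G_{ik}+(g_{ik}\Box-\nabla_i\nabla_k)\phi=\sigma u_iu_k+(\kappa p-\tfrac12W)g_{ik}.
\end{equation}
For the flat FLRW metric, where $R=6(\dot H+2H^2)$, it is equivalent to
\begin{align}
3\phi H^2+3H\dot\phi&=\sigma-\kappa p+\tfrac12W,\label{4}\\
L\phi\equiv-\ddot\phi+H\dot\phi-2\dot H\phi&=\sigma .\label{5}
\end{align}
Once $a(t)$ is given, Eq.~(\ref{5}) is linear in $\phi$, a fact long used in scalar-tensor reconstruction \cite{EP}. Let a prime denote $d/dN$, with $N=\ln a$. For functions $v>0$ and $\phi$ we shall often use
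\begin{equation}\label{6}
w[v,\phi]=\frac{v\dot\phi-\phi\dot v}{a},\qquad \dot w=\frac{\phi Lv-vL\phi}{a},\qquad \Big(\frac\phi v\Big)'=\frac{a\,w}{Hv^2}.
\end{equation}

Now take dust, so that $T=-\rho$, and suppose $f_{RR}\ne0$. We may use $(\phi,\rho)$ as independent variables, and then
\[
W_\phi=R,\qquad W_\rho=\psi,\qquad W_{\phi\phi}=1/f_{RR}.
\]
The trace and the divergence of Eq.~(\ref{3}) give, without any symmetry,
\begin{align}
3\Box\phi&=S(\phi,\rho)\equiv\phi W_\phi-2W-(\kappa+W_\rho)\rho,\label{7}\\
\nabla^i(\sigma u_iu_k)&=\tfrac12\psi\nabla_k\rho .\label{8}
\end{align}
The parts of Eq.~(\ref{8}) along and orthogonal to $u$ are
\[
E\,u^i\nabla_i\rho+\sigma\nabla_iu^i=-\rho\psi_\phi u^i\nabla_i\phi,\qquad
\sigma u^i\nabla_iu_k+c_s^2E\,(\delta_k^i+u^iu_k)\nabla_i\rho=0,
\]
where
\begin{equation}\label{9}
E=\kappa+\tfrac32\psi+\rho W_{\rho\rho},\qquad c_s^2=-\frac{\psi}{2E}.
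\end{equation}
Here $E$ is the $\rho$ derivative of the effective energy density $\sigma+W/2$.

In terms of the metric $\phi g_{ik}$, Eq.~(\ref{3}) contains no second derivatives of $\phi$. The system thus has the principal part of Einstein's equations with a canonical scalar and a perfect fluid of sound speed $c_s$. In harmonic gauge this part is hyperbolic and causal if $\phi,\sigma,E>0$ and $0<c_s^2<1$ \cite{CB}.

We say that $f$ \emph{realises} a history if it is smooth near the curve $(R(t),T(t))$ and Eqs.~(\ref{4}) and (\ref{5}) hold. We distinguish two standards, each required at all times.
\begin{itemize}
\item A realisation is \emph{attractive} if $f_R>0$, $\kappa+f_T>0$ and $\rho+p\ge0$. These say that the graviton is not a ghost, that the gravitational coupling is positive, and that the null energy condition holds. They imply $\sigma\ge0$.
\item It is \emph{admissible} if, in addition, the matter is dust with $\rho>0$ and $\dot\rho<0$, and
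\[
f_{RR}>0,\qquad E>0,\qquad 0<c_s^2<1 .
\]
The first inequality is the usual Dolgov--Kawasaki condition \cite{Hag}.
\end{itemize}
Dust obeys the null, weak, strong and dominant energy conditions. As in \cite{PGB}, these conditions refer to $T_{ik}$.

\section{Expansion History with Constant Jerk and a Transition:}
The definition of the jerk is equivalent to $(H^2)''+3(H^2)'+2(1-j)H^2=0$, and also to $q'=q+2q^2-j$. A passage from $q>0$ to $q<0$ therefore needs $j>0$. The history is then the known one \cite{Rap,PGB}:
\begin{equation}\label{10}
H^2=Aa^{-2\ep_+}+Ba^{-2\ep_-},\qquad \ep_\pm=\frac{3\pm\Delta}4,\qquad\Delta=\sqrt{1+8j},\qquad A,B>0 .
\end{equation}
From now on $j>0$, and ``the history'' means Eq.~(\ref{10}) on $0<a<\infty$. For $j>1$ it ends in a big rip. We note that
\[
\ep_++\ep_-=\tfrac32,\qquad \ep_-<\tfrac12,\qquad j=(1-\ep_-)(1-2\ep_-),
\]
so $\ep_-$ has the sign of $1-j$. With $x=(B/A)a^\Delta$, the quantity $\ep=1+q=(\ep_++x\ep_-)/(1+x)$ falls from $\ep_+$ to $\ep_-$. Also
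\begin{equation}\label{11}
R'=-12Aa^{-2\ep_+}\big[\ep_+(2-\ep_+)+\ep_-(2-\ep_-)x\big].
\end{equation}

\section{Energy Conditions in the Linear Model:}
For $f=R+2\lambda T$ and $\mu=\lambda/\kappa$, Eqs.~(\ref{4}) and (\ref{5}) give
\begin{equation}\label{12}
(1+2\mu)\kappa(\rho+p)=2(1+q)H^2,\qquad(1+4\mu)\kappa(\rho-p)=2(2-q)H^2 .
\end{equation}
Let $-1<q<2$. The dominant condition forces $1+4\mu>0$. The strong condition, written as $2(\rho+p)\ge\rho-p$, then gives
\[
\frac{2-q}{1+q}\le\frac{2(1+4\mu)}{1+2\mu}<4,\qquad\text{so that}\qquad q>-\frac25 .
\]
Every history (\ref{10}) crosses this bound, since $q\to\ep_--1<-1/2$. Hence no value of $\lambda$ makes all the energy conditions hold.

For the values $\mu=130$ and $q_0=-0.57$ of \cite{PGB}, Eq.~(\ref{12}) gives $\kappa(\rho+3p)\approx-0.0033H_0^2$ today. This agrees with the value $\omega_0\approx-0.499$ found there, and corrects the statement that the strong condition holds. Moreover, the effective fluid of this model has the adiabatic squared sound speed $(j-1)/[3(1+q)]$, which is negative at $j=0.95$. We must therefore look beyond the linear form.

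\section{Solutions of the Equation for $f_R$:}
Let $P_\ep(\xi)=\xi^2-(1+\ep)\xi-2\ep$, $P_\pm=P_{\ep_\pm}$ and $D=d/dN$. For the history (\ref{10}),
\begin{equation}\label{13}
L=-H^2P_\ep(D)=-Aa^{-2\ep_+}\big[P_+(D)+xP_-(D)\big],\qquad P_+(\xi)=P_-(\xi)-\tfrac\Delta2(\xi+2).
\end{equation}
Since $P_+(-2)=6$ and $P_+(0)<0$, the roots of $P_+$ satisfy $-2<r_2<0<r_1$. The discriminant of $P_-$ is $\ep_-^2+10\ep_-+1$. It vanishes at $\ep_-=-5\pm2\sqrt6$, that is, at $j=j_2$ and $j=j_3$, and is negative between them.

In the rest of this section $j\le j_2$ or $j\ge j_3$, so $P_-$ has real roots $s_2\le(1+\ep_-)/2\le s_1$. For $j\le j_2$ we have $\ep_->-1/5$ and $P_-(-2\ep_-)=6\ep_-^2$. Together with $s_1s_2=-2\ep_-$ this gives
\begin{equation}\label{14}
-2\ep_-\le s_2\le\tfrac12,\qquad \operatorname{sign}s_2=\operatorname{sign}(j-1)\qquad(j\le j_2),
\end{equation}
and the first inequality is strict if $j\neq1$.

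On both branches,
\begin{equation}\label{15}
s_1<r_1<s_1+\Delta .
\end{equation}
The left inequality is clear if $s_1<0$, and otherwise follows from $P_+(s_1)=-\frac\Delta2(s_1+2)<0$. For the right one, note that $s_1+\Delta\ge\frac72(1-\ep_-)>0$ and
\[
P_+(s_1+\Delta)=\tfrac\Delta2(2-3\ep_--3s_2).
\]
This is positive, since $s_2<0$ when $0<\ep_-<1/2$, and $s_2\le1/2$ when $\ep_-\le0$.

Substituting power series into Eq.~(\ref{13}) gives two solutions of $Ly=0$:
\begin{align}
y_1&=a^{r_1}\,{}_2F_1\Big(\frac{r_1-s_2}\Delta,\frac{r_1-s_1}\Delta;1+\frac{r_1-r_2}\Delta;-x\Big),\label{16}\\
y_2&=a^{s_2}\,{}_2F_1\Big(\frac{r_2-s_2}\Delta,\frac{r_1-s_2}\Delta;1+\frac{s_1-s_2}\Delta;-\frac1x\Big).\label{17}
\end{align}
For $k_3>k_2>0$ and $x>0$, Euler's formula \cite{DLMF} states that ${}_2F_1(k_1,k_2;k_3;-x)$ is a positive constant times
\[
\int_0^1\tau^{k_2-1}(1-\tau)^{k_3-k_2-1}(1+x\tau)^{-k_1}d\tau .
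\]
By Eq.~(\ref{15}) it applies to both solutions, so $y_1,y_2>0$ for all $a$.

Rescaling $\tau$ by $x$ and using Fatou's lemma gives $\liminf_{a\to\infty}y_1/a^{s_1}>0$, and the limit is infinite when $s_1=s_2$. Thus $y_1/y_2\to\infty$, and the constant $w_0=w[y_2,y_1]$ is positive. The solutions being independent, their behaviour at the two regular singular points is
\begin{equation}\label{18}
y_1\asymp a^{r_1},\ \ y_2\asymp a^{r_2}\quad(a\to0);\qquad y_1\asymp a^{s_1},\ \ y_2\asymp a^{s_2}\quad(a\to\infty),
\end{equation}
where $y_1$ has an extra factor $\ln a$ at infinity if $s_1=s_2$.

Variation of constants now gives a positive solution of $L\phi=\sigma$ for $\sigma>0$:
\begin{equation}\label{19}
\mathcal G\sigma=\frac1{w_0}\Big[y_2\int_0^ay_1\sigma\frac{da}{a^2H}+y_1\int_a^\infty y_2\sigma\frac{da}{a^2H}\Big].
\end{equation}
We use $r_1+r_2=1+\ep_+$ and $s_1+s_2=1+\ep_-$. For $\sigma=a^{-n}$ the integrals converge exactly when
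\begin{equation}\label{20}
2\ep_--s_1<n<n_*\equiv2\ep_+-r_2 .
\end{equation}
The lower limit is less than $1/4$, and $n_*>2$.

Finally, $n_*>3$ means $r_2<-2\ep_-$. This is automatic for $\ep_-\le0$. For $\ep_->0$ it is equivalent to $P_+(-2\ep_-)=2\ep_-^2+7\ep_--3<0$, or $\ep_-<(\sqrt{73}-7)/4$. Hence
\begin{equation}\label{21}
n_*>3\iff j>j_1 .
\end{equation}

\section{Allowed Range of the Jerk and Reconstruction of $f(R,T)$:}
\subsection{Excluded Values:}
In an attractive realisation, put $\alpha=\phi'/\phi$ and $\Omega=\sigma/(\phi H^2)\ge0$. Eq.~(\ref{5}) becomes
\begin{equation}\label{22}
\alpha'=-P_\ep(\alpha)-\Omega .
\end{equation}
If $j_2<j<j_3$, then $P_-$ has no real root, so $P_\ep(\alpha)\ge c(1+\alpha^2)$ for large $N$ and some $c>0$. This gives $(\arctan\alpha)'\le-c$ on a half line, which is impossible. No attractive realisation exists, whatever the function $f$ and the fluid.

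Next suppose that $j\le j_1$ and that the realisation is admissible. Eq.~(\ref{9}) gives $\psi<0$, and Eq.~(\ref{8}) gives $(a^3\sigma)'=-\frac12a^3\psi\rho'<0$. So $\sigma\ge ca^{-3}$ for $a\le1$. As $n_*\le3$, the integral $\int_0y_1\sigma\,dt/a$ diverges. By Eq.~(\ref{6}), $w[y_1,\phi]\to+\infty$ as $a\to0$, and therefore
\[
(\phi/y_1)'\ge c\,a^{r_2-r_1}\qquad\text{for small }a .
\]
Integrating towards $N=-\infty$ makes $\phi$ negative, a contradiction.

\subsection{Construction for the Remaining Values:}
We first show how to pass from functions of time to a Lagrangian. Let $\rho>0$, $\phi$, $\psi$, $W$ be smooth functions of time with $\dot\rho<0$ and
\begin{equation}\label{23}
\dot W=R\dot\phi+\psi\dot\rho .
\end{equation}
Write $\bar\phi,\bar W,\bar R$ for $\phi,W,R$ expressed as functions of $T=-\rho$. For any $b(T)>0$ define
\begin{equation}\label{24}
f(R,T)=\bar\phi(T)\,R-\bar W(T)+\tfrac12b(T)\big[R-\bar R(T)\big]^2 .
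\end{equation}
On the trajectory this has $f_R=\phi$, $\phi R-f=W$, $f_{RR}=b$ and, by Eq.~(\ref{23}), $f_T=\psi$. The curvature need not be monotonic. Differentiating $W_\phi=R$ and $W_\rho=\psi$ along the trajectory and eliminating $W_{\phi\rho}$, we get
\begin{equation}\label{25}
\rho'^2W_{\rho\rho}=\psi'\rho'+\frac{\phi'^2}b-R'\phi' .
\end{equation}

Now let $j\le j_2$ or $j\ge j_3$, and choose $2<n<n_*$. Take dust with
\begin{equation}\label{26}
\rho=\rho_0a^{-n},\qquad\psi=\psi_0\equiv-\frac{2\kappa(n-3)}{3(n-2)},\qquad\sigma=(\kappa+\psi_0)\rho=\frac{\kappa n\rho}{3(n-2)} .
\end{equation}
Let $\phi$ be a positive solution of $L\phi=\sigma$, for instance $\mathcal G\sigma$, and define $W$ by Eq.~(\ref{4}). Differentiating Eq.~(\ref{4}) and using Eq.~(\ref{5}) gives
\[
\dot W=R\dot\phi-2(\dot\sigma+3H\sigma)=R\dot\phi+\psi_0\dot\rho .
\]
So Eq.~(\ref{23}) holds, and Eq.~(\ref{24}) is an attractive realisation.

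If also $j>j_1$, Eq.~(\ref{21}) allows $3<n<\min(4,n_*)$. Choose
\[
b=\frac{2\kappa n^2\rho}{(n-2)(R'^2+H^4)} .
\]
Since $\phi'^2/b-R'\phi'\ge-bR'^2/4$, Eq.~(\ref{25}) gives $\rho W_{\rho\rho}\ge-\kappa/[2(n-2)]$. As $\kappa+\frac32\psi_0=\kappa/(n-2)$, we obtain
\[
E\ge\frac\kappa{2(n-2)},\qquad0<c_s^2\le\frac23(n-3)<1 .
\]
The realisation is admissible. We have proved the following.

\result{1}{The history (\ref{10}) has an attractive realisation in $f(R,T)$ gravity if and only if $j\le j_2$ or $j\ge j_3$, that is, $j^2-228j+300\ge0$. It has an admissible realisation if and only if, in addition, $j>j_1$. The sound speed can then be made uniformly as small as we wish.}

The density falls as $a^{-n}$, with $n$ as close to $3$ as desired. The limiting choice $n=3$ gives conserved dust with $c_s=0$ on the trajectory. We do not count it as admissible, because $c_s^2$ may be negative at neighbouring states.

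\section{Separable Models and Models without Scalar Charge:}
\subsection{Bounds on the Variation of $f_R$:}
Let $j_1<j\le j_2$ and $3<n<\min(4,n_*)$. Put
\[
\beta=2\ep_+-n,\qquad m_+=-P_+(\beta),\qquad m_-=P_-(\beta).
\]
We have $r_2<\beta<-2\ep_-\le s_2<r_1$. Hence $m_\pm>0$, and $m_++m_-=\frac\Delta2(\beta+2)$.

Fix $\rho_0$ so that $\sigma=m_+Aa^{-n}$. Since $La^\beta=\sigma-m_-Ba^{\beta-2\ep_-}$, a solution of $L\phi=\sigma$ is
\begin{equation}\label{27}
\phi=a^\beta Z=a^\beta+m_-B\,\mathcal G\big(a^{\beta-2\ep_-}\big),\qquad Z>1 .
\end{equation}
Condition (\ref{20}) holds for this source because $\beta<s_1$ and $2\ep_--\beta=n-\Delta$.

Inserting Eq.~(\ref{18}) in Eq.~(\ref{19}), we find that the last term of Eq.~(\ref{27}) is $O(a^{r_1}+a^{\beta+\Delta}|\ln a|)$ as $a\to0$, so $Z\to1$. As $a\to\infty$, the first integral in Eq.~(\ref{19}) converges and the second contribution is $O(a^\beta\ln a)$. So $\phi/a^{s_2}$ tends to a positive constant, and $Z\to\infty$. We claim that
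\begin{equation}\label{28}
\beta\le\alpha<s_2\qquad\text{for all }a .
\end{equation}

For the upper bound take $v=a^{s_2}$. Then $Lv=\frac\Delta2(s_2+2)Aa^{s_2-2\ep_+}$. Since $Z>1$ and $\frac\Delta2(s_2+2)>m_+$, Eq.~(\ref{6}) shows that $w[v,\phi]$ increases strictly. If it were ever non-negative, we would later have $(\phi/v)'\ge ca^{s_1-s_2}$, and $\phi/v$ would be unbounded. Hence $w<0$, which is $\alpha<s_2$.

For the lower bound suppose that $Z'<0$ somewhere. By the limits of $Z$, this point lies in a bounded maximal interval $(N_1,N_2)$ on which $Z'<0$. Where $Z'=0$, Eq.~(\ref{13}) gives
\[
(1+x)Z''=(m_+-xm_-)Z-m_+ .
\]
As $Z''(N_1)\le0\le Z''(N_2)$, the quantity $(m_+-xm_-)Z$ is at most $m_+$ at $N_1$ and at least $m_+$ at $N_2$. But both of its factors are then positive at $N_2$ and larger at $N_1$. This contradiction proves Eq.~(\ref{28}).

\subsection{Separable Models:}
For $j_1<j\le1$, Eqs.~(\ref{11}), (\ref{14}) and (\ref{28}) give $R'<0$ and $\phi'<0$. Define a function of $R$ along the trajectory by $f_1(R)=\phi R-W+\psi_0\rho$. By Eq.~(\ref{23}), $df_1/dR=\phi>0$ and $d^2f_1/dR^2=\phi'/R'>0$. Thus
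\begin{equation}\label{29}
f=f_1(R)+\psi_0T
\end{equation}
is admissible, with $c_s^2=(n-3)/3$ at every density. This covers $j=0.95$, and repairs the model of \cite{PGB} while keeping its linear coupling to $T$.

For $1<j\le j_2$, consider any attractive realisation. By Eq.~(\ref{6}), $w[y_2,\phi]$ does not increase. If it were ever negative, then $(\phi/y_2)'\le-ca^{s_1-s_2}$ at late times, and $\phi$ would change sign. So $\phi/y_2$ does not decrease. It follows that $\phi=O(a^{r_2})$ at early times and $\phi\ge ca^{s_2}$ at late times.

Now $R\to+\infty$ at both ends, like $a^{-2\ep_+}$ and $a^{-2\ep_-}$ respectively. Since $r_2+2\ep_+>0$ and $s_2+2\ep_->0$, the ratio $\phi/R$ tends to $0$ at early times and to $\infty$ at late times. Therefore $f_R$ is not a function of $R$ alone. Together with Result 1, this gives:

\result{2}{For $j<j_3$, an admissible realisation of the form $f_1(R)+f_2(T)$ exists if and only if $j_1<j\le1$. For $1<j\le j_2$ no separable realisation is even attractive.}

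\subsection{Models in which Dust does not Source the Scalar:}
In $f(R)$ gravity, Eq.~(\ref{7}) has $S_\rho=-\kappa$. This source is the origin of the fifth force \cite{SF}. We say that dust has \emph{no scalar charge} if $S_\rho\equiv0$.

By Eq.~(\ref{7}) this condition is the linear equation
\[
\phi\psi_\phi-\rho\psi_\rho=\kappa+3\psi .
\]
Its local solutions are $\psi=-\kappa/3+\phi^3Y_1(\phi\rho)$ with $Y_1$ arbitrary. Integrating in $\rho$, with $Y$ a primitive of $Y_1$, we find all such theories:
\begin{equation}\label{30}
W=V(\phi)-\frac{\kappa\rho}3+\phi^2Y(\phi\rho),\qquad 3\Box\phi=\phi\frac{dV}{d\phi}-2V .
\end{equation}
The second equation holds exactly for every dust solution, homogeneous or not.

We now realise the history in this class, using Eqs.~(\ref{26}) and (\ref{27}). If $j>1$, we put $\nu=-2\ep_-$ and also require $n\le3+\nu/4$, so that $\beta\ge3\nu/4$.

By Eq.~(\ref{28}), $\alpha<0$ for $j\le1$ and $0<\alpha<1/2$ for $j>1$. Hence $\phi$ and $\phi\rho$ both have nowhere vanishing derivatives. We may therefore define $Y_1$ and then $V$ along the trajectory, by requiring
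\[
Y_1(\phi\rho)=\frac{\psi_0+\kappa/3}{\phi^3}
\]
and that Eq.~(\ref{30}) reproduce $W(t)$. Then $W_\rho=\psi_0$ there, and Eq.~(\ref{23}) gives $W_\phi=R$.

Constancy of $\psi$ on the trajectory means $\alpha\phi\psi_\phi=n\rho\psi_\rho$. With $\kappa+3\psi_0=\kappa(4-n)/(n-2)$, this gives
\[
\phi\psi_\phi=\frac{n(\kappa+3\psi_0)}{n-\alpha},\qquad E=\frac\kappa{n-2}\Big[1+\frac{(4-n)\alpha}{n-\alpha}\Big].
\]
As $\alpha>-2$, the bracket exceeds $3/5$. So $E>0$ and $0<c_s^2<\frac59(n-3)$.

It remains to show that $W_{\phi\phi}>0$. Then $W_\phi=R$ can be solved for $\phi$ near the trajectory, and $f=\phi R-W$ has $f_{RR}>0$. From $R'=W_{\phi\phi}\phi'-n\rho\psi_\phi$ and Eq.~(\ref{11}),
\begin{equation}\label{31}
\phi\phi'W_{\phi\phi}=3Aa^{-n}Q,\qquad Q=\frac{n(4-n)m_+}{n-\alpha}-4Z\big[\ep_+(2-\ep_+)+\ep_-(2-\ep_-)x\big],
\end{equation}
where $m_+=2\ep_++(1+\ep_+-\beta)\beta$ and $4-n=4-2\ep_++\beta$. We need $Q$ to have the sign of $\alpha$.

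\emph{Case $j\le1$.} Here $\alpha,\beta<0$, so the first term of $Q$ is less than $4\ep_+(2-\ep_+)$. Since $Z>1$ and $\ep_-\ge0$, we get $Q<0$.

\emph{Case $1<j\le j_2$.} Here $\nu<0.21$, $2\ep_+=3+\nu$ and $\Delta=3+2\nu$. Also $m_+\ge3+\nu+2\beta\ge\Delta$. The equation $P_-(s_2)=0$ gives $\nu=2s_2(1-s_2)/(s_2+2)\ge2s_2/5$. Hence $\delta\equiv s_2-\beta\le7\nu/4$.

We bound $Z$ by comparison with $\hat\phi=a^\beta(1+x)^{\delta/\Delta}$. Its logarithmic derivative is $\hat\alpha=\beta+\delta\zeta$, where $\zeta=x/(1+x)$, and
\[
-P_+(\hat\alpha)=m_++\delta\zeta(1+\ep_+-\beta-\hat\alpha),\quad xP_-(\hat\alpha)=\delta\zeta(s_1-\hat\alpha),\quad(1+x)\hat\alpha'=\Delta\delta\zeta .
\]
Using $1+\ep_+=s_1+s_2+\Delta/2$, we obtain
\[
L\hat\phi=Aa^{-2\ep_+}\hat\phi\,\big[m_+-\delta\zeta(\tfrac\Delta2-\delta)\big]\ge(1-\tfrac\delta2)\,\sigma .
\]
Put $K=(1-\delta/2)^{-1}$ and $\chi=K\hat\phi-\phi$, so that $L\chi\ge0$. With $U=y_1+y_2$, Eq.~(\ref{6}) shows that $\chi/U$ is a concave function of $\int a\,dt/U^2$. By Eq.~(\ref{18}) it tends to zero at both ends. Hence $\chi\ge0$, and
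\[
Z\le K(1+x)^{\delta/\Delta}\le Ke^{\nu x},\qquad K\le(1-\tfrac78\nu)^{-1}\le1+1.1\nu .
\]
The term subtracted in $Q$ is therefore
\[
Z\big[(3+\nu)(1-\nu)-\nu(4+\nu)x\big]\le(3+\nu)(1-\nu)\,Z\,(1-\nu x)\le(3+\nu)(1-\nu)(1+1.1\nu).
\]
Since $\alpha>0$, the first term of $Q$ exceeds
\[
(1-\nu+\beta)(3+\nu+2\beta)\ge(3+\nu)(1-\nu)(1+\beta)(1+0.6\beta)\ge(3+\nu)(1-\nu)(1+1.2\nu).
\]
Thus $Q>0$, and we have:

\result{3}{The theories with $f_{RR}\ne0$ in which dust has no scalar charge are locally those of Eq.~(\ref{30}). For every $j_1<j\le j_2$ one of them is an admissible realisation of the history (\ref{10}), with arbitrarily small sound speed.}

In these theories $c_s$ depends on the density. The inequalities of Section 2 are guaranteed in an open neighbourhood of the trajectory, but not at arbitrary density contrast.

\section{Reconstruction with a Variational Fluid:}
With Brown's fluid action, dust is exactly conserved, $\nabla_i(\rho u^i)=0$. The right side of Eq.~(\ref{2}) is replaced by $\kappa T_{ik}+\frac12f_T\rho(g_{ik}+u_iu_k)$; see \cite{BA} and Eq.~(2.4) of \cite{BBD}.

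The effective energy density is now $\kappa\rho+W/2$, and the effective pressure is $(\rho W_\rho-W)/2$. Hence
\begin{equation}\label{32}
3\phi H^2+3H\dot\phi=\kappa\rho+\tfrac12W,\qquad L\phi=\sigma\equiv(\kappa+\tfrac12\psi)\rho,\qquad c_s^2=\frac{\rho^2W_{\rho\rho}}{2\sigma}.
\end{equation}
Admissible now means $\phi>0$, $\sigma>0$, $f_{RR}>0$ and $0<c_s^2<1$. With $\rho=\rho_0a^{-3}$ and $b=f_{RR}$, Eq.~(\ref{25}) becomes
\begin{equation}\label{33}
\frac{\phi'^2}b=18\sigma c_s^2+6(\sigma'+3\sigma)+R'\phi' .
\end{equation}

\emph{Existence for $j\le j_2$.} Take $\phi=a^\xi$, with $\xi=s_2$ if $j\ne1$ and $\xi=1/2$ if $j=1$. Then
\[
\sigma=-P_+(\xi)Aa^{\xi-2\ep_+}-P_-(\xi)Ba^{\xi-2\ep_-},\qquad -P_+(\xi)\ge\tfrac\Delta2(\xi+2)>0,\qquad -P_-(\xi)\ge0 .
\]
So $\sigma>0$, and Eq.~(\ref{14}) gives $\sigma'+3\sigma\ge0$. Define $\psi$ and $W$ by Eq.~(\ref{32}). Differentiation gives $\dot W=R\dot\phi-6H(\sigma-\kappa\rho)$, which is Eq.~(\ref{23}).

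For $j<1$ we have $R'\phi'>0$, so the right side of Eq.~(\ref{33}) is positive for any constant $c_s^2\in(0,1)$. For $j\ge1$ we have
\[
R'\phi'\ge-9\xi Aa^{\xi-2\ep_+},\qquad\sigma>3Aa^{\xi-2\ep_+},
\]
so it is positive for any constant $c_s^2\in[\xi/6,1)$, where $\xi/6\le1/12$. In either case Eq.~(\ref{33}) defines $b>0$, and Eq.~(\ref{24}) is admissible. Since $a=(-T/\rho_0)^{-1/3}$, the Lagrangian is an elementary function of $R$ and $T$.

\emph{Non-existence for $j>j_2$.} Eq.~(\ref{22}) still holds, so $j_2<j<j_3$ is excluded as before. Suppose that $j\ge j_3$ has an admissible realisation.

At late times $\ep<-5$, so $P_\ep(\alpha)=6+(\alpha+2)(\alpha-3-\ep)\ge6$ whenever $\alpha\ge-2$. Thus eventually $\alpha<-2$. Also $\alpha$ is bounded below, since $\alpha'\le-\alpha^2/2$ for large negative $\alpha$ would make it blow up at finite $N$.

Using $b>0$ and $c_s^2<1$ in Eq.~(\ref{33}), we find
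\[
\Omega'+(6+\alpha-2\ep)\Omega+\frac{\alpha R'}{6H^2}>0 .
\]
Put $\ell=4-2\ep_-$. At late times $6+\alpha-2\ep<\ell$ and $R'/(6H^2)\to\ell|\ep_-|$. Therefore
\[
\Omega'/\ell>|\ep_-||\alpha|-\Omega+o(1).
\]
Subtracting this from Eq.~(\ref{22}) gives
\[
(\alpha-\Omega/\ell)'<-\alpha^2-|\alpha|-2|\ep_-|+o(1)<-1 .
\]
So $\Omega\to\infty$. Eq.~(\ref{22}) then gives $\alpha'\to-\infty$, which contradicts the boundedness of $\alpha$. Causality thus removes the remote branch.

\result{4}{With conserved variational dust, the history (\ref{10}) has an admissible realisation if and only if $0<j\le114-46\sqrt6$. The Lagrangian can be chosen elementary, with constant sound speed.}

Table 1 collects the ranges.

\begin{table}[h]
\caption{Exact ranges of the jerk for a constant jerk history with a transition.}
\begin{center}
\begin{tabular}{|l|c|}
\hline
Class of models & Allowed values of $j$\\ \hline
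$R+2\lambda T$, all energy conditions & none\\
Any $f$ and any fluid, attractive & $0<j\le j_2$ or $j\ge j_3$\\
Any $f$, admissible & $j_1<j\le j_2$ or $j\ge j_3$\\
$f_1(R)+f_2(T)$, admissible (among $j<j_3$) & $j_1<j\le1$\\
No scalar charge, admissible (among $j<j_3$) & $j_1<j\le j_2$\\
Variational dust, admissible & $0<j\le j_2$\\ \hline
\end{tabular}
\end{center}
\end{table}

\section{Conclusion:}
We have found which constant jerk universes with a transition can be reconstructed in $f(R,T)$ gravity. The findings and their limits are as follows.
\begin{itemize}
\item The linear model cannot keep all the energy conditions once $q$ reaches $-2/5$.
\item The history fitted in \cite{PGB}, with $j=0.95$, does have realisations that obey all the energy conditions and are hyperbolic and causal, in both formulations. They have the same $H(z)$, so the distances and ages that follow from it are unchanged. We have made no new fit.
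\item No choice of $f$ gives an attractive realisation for $j_2<j<j_3$. The central value $j=2.16$ of \cite{Rap}, for example, cannot persist to the end of the expansion.
\item For $1<j\le j_2$ a mixed term $f_{RT}\ne0$ is necessary. Throughout $j_1<j\le j_2$, the function $f$ can be chosen so that dust does not source the scalar.
\item The limits on $j$ concern the whole history. The upper one comes from the far future and the lower one from early times, so they do not exclude a fit over a finite range of redshift.
\item Admissibility controls short wavelengths. We do not claim long-time stability or agreement with local gravity tests. We also do not address the objections of \cite{LMS} to coupling the Standard Model in this way.
\end{itemize}

\end{document}
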